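\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mono}{\operatorname{mono}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Barely Monotone $(\min,+)$-Convolution,\\
Deterministically and Below the Exponent $5/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of length $n$ has \emph{monotonicity} $\alpha$ if it splits into $O(n^\alpha)$ monotone subsequences.
Hajiaghayi, Mittal, and Seddighin recently gave two Las Vegas algorithms for the $(\min,+)$-convolution of sequences
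$A,B$ with entries in $\{0,\dots,O(n)\}$. One takes $\Ot(n^{5/3+2\alpha/3})$ time when $A$ has monotonicity $\alpha$.
The other takes $\Ot(n^{(3+\alpha+\beta)/2})$ time when, in addition, $B$ has monotonicity $\beta$.

We improve both results. We lower the first bound to $O(n^{5/3+2\alpha/3-\eps})$ for every $\alpha$, where
$\eps=10^{-7}$. The algorithm is deterministic, allows infinite entries in both inputs, and allows $B$ to contain any
polynomially bounded integers. We attain the second bound deterministically, with only polylogarithmic overhead.
This is new even for two monotone sequences, where the best deterministic bound was $n^{1.5+o(1)}$.
\end{abstract}

\section{Introduction}

The $(\min,+)$-product of matrices, which captures All-Pairs Shortest Paths (APSP), has a counterpart for sequences.
The \emph{$(\min,+)$-convolution} $A\star B$ of two sequences of length $n$ is given by
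\[
  (A\star B)[k]=\min_{i+j=k}\bigl(A[i]+B[j]\bigr),\qquad 0\le k\le 2n-2 .
\]
It reduces to APSP~\cite{BCD14} and to 3SUM, so the recent algorithms of Alman and Vassilevska Williams~\cite{AV26}
for these problems compute it in truly subquadratic time. The exponent of 3SUM has since dropped to about
$1.92$~\cite{CIMY26,Car26}, and we know of no smaller exponent for general $(\min,+)$-convolution.

Much more is possible for monotone sequences with entries in $\{0,\dots,O(n)\}$. Chan and Lewenstein~\cite{CL15}
broke the quadratic bound for them, and Chi, Duan, Xie, and Zhang (CDXZ)~\cite{CDXZ22} reached expected time
$\Ot(n^{1.5})$. Bringmann, D\"urr, and Polak~\cite{BDP24} proved that one monotone input is enough. Jin, Park, Saha,
and Xu~\cite{JPSX26} obtained deterministic time $n^{1.5+o(1)}$.

Hajiaghayi, Mittal, and Seddighin (HMS)~\cite{HMS26} extended this line of work to inputs that are far from monotone.
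Let $\mono(A)$ be the least number of monotone subsequences that partition $A$; it is always $O(\sqrt n)$. For entries
in $\{0,\dots,O(n)\}$, $\mono(A)=O(n^\alpha)$, and $\mono(B)=O(n^\beta)$, their main theorem gives the expected times
$\Ot(n^{(3+\alpha+\beta)/2})$ and $\Ot(n^{5/3+2\alpha/3})$. The second bound uses nothing about the order of $B$. To
our knowledge, its exponent $5/3$ has been the best available even for $\mono(A)=2$. In this paper we show that this
exponent is not optimal, and that neither bound needs randomness.

\subsection{Our Results}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
Inputs & Previous & This paper (deterministic)\\
\midrule
monotonicity $\alpha$ in $A$ only & $\Ot(n^{5/3+2\alpha/3})$, Las Vegas~\cite{HMS26}
  & $O(n^{5/3+2\alpha/3-10^{-7}})$\\
monotonicities $\alpha$ and $\beta$ & $\Ot(n^{(3+\alpha+\beta)/2})$, Las Vegas~\cite{HMS26}
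  & $\Ot(n^{(3+\alpha+\beta)/2})$\\
both monotone & $n^{1.5+o(1)}$, deterministic~\cite{JPSX26} & $\Ot(n^{1.5})$\\
\bottomrule
\end{tabular}
\caption{Old and new running times for bounded inputs. In the first row, the new algorithm does not need $B$ to be
bounded.}
\label{tab}
\end{table}

We allow entries equal to $+\infty$. A sequence is \emph{bounded} if its finite entries lie in $\{0,\dots,O(n)\}$, and
$\mono(\cdot)$ refers to the finite entries only. Table~\ref{tab} compares our bounds with the earlier ones.

\begin{theorem}[see Theorems~\ref{thm:one} and~\ref{thm:two}]
\label{thm:main}
Let $A$ be a bounded sequence of length $n$ with $\mono(A)=O(n^\alpha)$. Then $A\star B$ can be computed
deterministically in time
\begin{enumerate}[label=(\alph*)]
\item $\Ot(n^{(3+\alpha+\beta)/2})$, if $B$ is bounded and $\mono(B)=O(n^\beta)$;
\item $O(n^{5/3+2\alpha/3-10^{-7}})$, for every $B$ whose entries are polynomially bounded integers or $+\infty$.
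\end{enumerate}
The algorithms are not given any partition.
\end{theorem}

\emph{One barely monotone sequence.}
Bound~(b) beats the corresponding bound of HMS by a polynomial factor for every $\alpha$. As far as we know, it gives
the best exponent whenever $\alpha\le0.38$ and $\beta\ge(1+\alpha)/3$, except when one input is monotone and has no
infinite entries. The saving is tiny and has no practical value, and we have not optimized it. Its interest is that it
crosses a threshold. Our algorithm solves a counting version of the problem, and for this version any exponent below
$5/3$ yields a truly subquadratic amortized algorithm for a form of 3SUM (Proposition~\ref{prop:barrier}). We remain
far from the exponent $3/2+\alpha$, below which the reduction of~\cite[Proposition~3.9]{HMS26} takes effect.

\emph{Two barely monotone sequences.}
We do not lower the exponent in~(a). We remove the randomness and lose only polylogarithmic factors in doing so. For
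$\alpha=\beta=0$ this also removes the $n^{o(1)}$ overhead of~\cite{JPSX26}.

\subsection{Technical Overview}

Both algorithms follow the plan of CDXZ, in the form given to it in~\cite{JPSX26}. For a target sequence $Z$, we
count the pairs with $A[i]+B[j]=Z[i+j]$. An FFT counts the pairs that satisfy this equation modulo a number $P$, and
we subtract the \emph{false pairs}, which satisfy only the congruence. The work lies in listing the false pairs.

\emph{One barely monotone sequence.}
Take $P\approx R^2$, so that the FFT costs $nR^2$. If $A$ has $m$ monotone parts, its graph is covered by $O(mn/r)$
squares of side $r$. One range query to $B$ for each square and each output finds all false pairs. This makes
$mn^2/r$ queries, which report about $mn^2r/R^2$ points. The best choice is $r=R$, and balancing against the FFT gives
$n^{5/3}m^{2/3}$.

To do better, we handle pieces of $A$ that are larger than $R$ at a resolution that is finer than $R$. We cut $A$ into
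\emph{windows} of side $g^{49}R$, where $g$ is a small power of $n$, and draw each window as a bitmap with pixels of
side $R/g^{51}$. Most combinations of a window and an output are not even close to a false pair at this resolution.
The exceptions are recognized by inner products of length $\Delta=g^{200}$ between a bitmap and a patch of $B$, and
only they receive range queries.

The inner products are selected entries of a thin matrix product, the problem solved in~\cite{AV26}. However, the full
product is larger than our time budget by a factor of $\Delta^{0.27}$, and we can spend only $\Delta^{0.24}$ per
selected entry. The corresponding exponents are $0.063$ and $0.437$ in the main theorem of~\cite{AV26}, and $0.092$
and $0.403$ in~\cite{Maj26}, which is not enough. We therefore run the construction of~\cite{AV26} on far thinner
matrices, where it saves more. This is why our gain is so small.

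\emph{Two barely monotone sequences.}
Here we let the modulus be a rational number $\rho$. The moduli under which a given pair can be false form short
intervals of the real line. Monotonicity arranges these intervals into binary trees of nested intervals. We find a
point $\rho$ that lies in few of them by repeatedly halving the range of $\rho$, opening the trees only as far as the
current precision requires. The search lists the false pairs along the way, so the segment lists and auxiliary moduli
of HMS are not needed.

\subsection{Related Work}

Lingas and Persson~\cite{LP23} obtained time $\Ot(m_Am_Bn^{1.5})$ for inputs given as $m_A$ and $m_B$ monotone
subsequences, provided that the parts of one input are non-decreasing and those of the other are non-increasing.
Fischer, Jin, and Xu~\cite{FJX26} reduced bounded $(\min,+)$-convolution to the case of one bounded monotone and one
arbitrary input, with threshold exponent $3/2$. The thin product algorithm of~\cite{AV26} builds on work of
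Sch\"onhage~\cite{Sch81} and Coppersmith~\cite{Cop82}. It was simplified by Karingula and Lovett~\cite{KL26} and
extended by Majdoddin~\cite{Maj26}.

\emph{Organization.}
Section~\ref{sec:prelim} collects our tools. Section~\ref{sec:main} proves bound~(b) and then bound~(a).
Section~\ref{sec:thin} proves the thin product lemma, and Section~\ref{sec:history} records the sources of our ideas.

\section{Preliminaries}
\label{sec:prelim}

Let $[n]=\{0,\dots,n-1\}$. We use the word RAM with $\Theta(\log n)$-bit words, all finite inputs have absolute value
$n^{O(1)}$, and $\Ot(\cdot)$ hides powers of $\log n$. Rational numbers with $\Ot(1)$ bits can be manipulated exactly
in $\Ot(1)$ time. We assume that $n$ exceeds a sufficiently large constant and that both sequences have a finite
entry. Floors of vectors are taken coordinatewise.

We need two standard tools. First, integer polynomials in $x,y$ of degrees $O(n)$ and $O(P)$, with $P$ and all
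coefficients bounded by $n^{O(1)}$, can be multiplied deterministically in $\Ot(nP)$ time by Kronecker substitution
and the FFT. Second, a range tree~\cite{Ben80} on $O(n)$ points of $\Z^3$ can be built in $\Ot(n)$ time, and it
reports the $z$ points in an axis-parallel box in $\Ot(1+z)$ time.

Our third tool is the algorithm of~\cite{AV26} with different parameters. We prove it in Section~\ref{sec:thin}.

\begin{lemma}[Selected entries of a very thin product]
\label{lem:thin}
Let $g\ge2$ be a power of two, and let $g^{2\cdot10^6}\le N_1,N_2\le n^{O(1)}$. Let $X\in\Z^{N_1\times g^{200}}$ and
$Y\in\Z^{g^{200}\times N_2}$ have entries of absolute value $n^{O(1)}$. The entries of $XY$ at any given set $\Omega$
of positions can be computed deterministically in time
\[
  \Ot\bigl(g^{48}|\Omega|+N_1N_2/g^{54}\bigr).
\]
\end{lemma}

\section{Barely Monotone Sequences}
\label{sec:main}

\subsection{Monotone Partitions}

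We apply the following result to the subsequence of finite entries.

\begin{lemma}[{\cite[Lemma~3.1]{HMS26}}]
\label{lem:partition}
A sequence $A$ of length at most $n$ can be partitioned deterministically, in $\Ot(n^{1.5})$ time, into
$O(\min\{\mono(A)\log n,\sqrt n\})$ monotone subsequences.
\end{lemma}

Fix a partition of a bounded sequence $A$ into $m$ monotone \emph{parts}, and view each finite entry as the point
$(i,A[i])$. For a power of two $r\le n$, an \emph{$r$-cell} consists of a part and a square $c+[r]^2$, with
\emph{corner} $c\in r\Z^2$, that contains a point of this part. Cells of different parts are regarded as different.
Every point of $A$ belongs to exactly one $r$-cell, and for $r\le r'$ every $r$-cell lies in exactly one $r'$-cell of
the same part. Along a part, both $\floor{i/r}$ and $\floor{A[i]/r}$ are monotone. Hence:
\begin{enumerate}[label=(C\arabic*)]
\item There are $O(mn/r)$ $r$-cells, and they can be listed in $\Ot(n)$ time.
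\item An $r'$-cell contains at most $2r'/r$ $r$-cells.
\end{enumerate}

\subsection{The Counting Framework}

Adding a constant to $B$, we may assume that all finite entries are nonnegative. Let $Z$ be a \emph{target} sequence
of $2n-1$ nonnegative integers. A \emph{pair} $(i,j)$ always has $A[i],B[j]<\infty$, and its \emph{slack} is
$A[i]+B[j]-Z[i+j]$. The \emph{counting problem} asks, for every $k$, for the number of pairs of slack $0$ with
$i+j=k$. The next lemma is the usual scaling argument; see~\cite{CDXZ22,JPSX26}.

\begin{lemma}
\label{lem:scaling}
Suppose that all finite entries lie in $[0,U]$. Then $A\star B$ can be computed in $\Ot(n)$ time plus $O(\log n)$
calls to the counting problem. The calls use the sequences $A_\lambda=\floor{A/2^\lambda}$ and
$B_\lambda=\floor{B/2^\lambda}$ for $\lambda\ge0$, and targets in $[0,2U+2]$.
\end{lemma}

\begin{proof}
Let $C_\lambda=A_\lambda\star B_\lambda$. If $2^\lambda>U$, every entry of $C_\lambda$ is $0$ or $+\infty$, and one
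call with $Z\equiv0$ determines it. For a finite output we have
$2C_{\lambda+1}[k]\le C_\lambda[k]\le2C_{\lambda+1}[k]+2$. Given $C_{\lambda+1}$, three calls therefore find the
least of these three values that is attained, and this value is $C_\lambda[k]$. Infinite outputs receive target $0$
and are ignored.
\end{proof}

Rounding preserves boundedness and monotone partitions, so it remains to solve the counting problem.

A \emph{filter} consists of a function $h\colon\Z\to\Z$ computable in $\Ot(1)$ time, a positive integer modulus $Q$,
and a set $E\subseteq\{-1,0\}$. A pair \emph{passes} the filter if
\[
  h(A[i])+h(B[j])-h(Z[i+j])\in E+Q\Z,
\]
and we require that every pair of slack $0$ passes. A pair is \emph{false} if it passes and has nonzero slack.

\begin{lemma}
\label{lem:filter}
Given a filter and a list of $F$ elements of $\Z^2$ that includes every false pair, the counting problem can be solved
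in $\Ot(nQ+F)$ time.
\end{lemma}

\begin{proof}
Multiply $\sum_i x^iy^{h(A[i])\bmod Q}$ by $\sum_j x^jy^{h(B[j])\bmod Q}$, where the sums range over finite entries.
The number of passing pairs with $i+j=k$ is the sum of the coefficients of $x^ky^e$ over all
$e\in h(Z[k])+E+Q\Z$. Remove repetitions from the list, test each of its elements, and subtract the false pairs.
\end{proof}

\subsection{One Barely Monotone Sequence}

\begin{theorem}
\label{thm:one}
If $A$ is bounded and $B$ is arbitrary, then $A\star B$ can be computed deterministically in time
$O\bigl(n^{5/3-10^{-7}}\mono(A)^{2/3}\bigr)$.
\end{theorem}

\subsubsection{Setup}

Let $m=O(\sqrt n)$ be the number of parts given by Lemma~\ref{lem:partition}, and fix an instance of the counting
problem. Let $g$ be the largest power of two not exceeding $n^{3\cdot10^{-7}}$, and let $R$ be a power of two with
$R^3=\Theta(mn/g)$. Our time budget is
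\begin{equation}
\label{eq:T}
  T:=nR^2=\Theta\Bigl(\frac{mn^2}{gR}\Bigr)=\Theta\bigl(n^{5/3-2\cdot10^{-7}}m^{2/3}\bigr).
\end{equation}
We use three scales,
\[
  w=R/g^{51},\qquad D=R/g,\qquad W=g^{49}R .
\]
They are powers of two with $1\le w\le D\le W\le\min\{n,R^2\}$. Also $R\ge n^{0.33}$ and $R^2=O(n)$.

The filter is the congruence $A[i]+B[j]\equiv Z[i+j]\pmod P$, for an integer $P$ chosen below. Thus a pair is false
exactly when its slack is a nonzero multiple of $P$. For $r\in\{w,D\}$, an \emph{$r$-collision} is a triple
consisting of an $r$-cell with corner $c=(c_1,c_2)$, an index $j$ with $B[j]<\infty$, and an output $k$, such that
\[
  |c_1+j-k|\le2r\qquad\text{and}\qquad
  |c_2+B[j]-Z[k]-\tau P|\le 2r\quad\text{for some integer }\tau\ne0 .
\]

We build $P$ one prime at a time, as in~\cite{CL15,JPSX26}.

\begin{lemma}
\label{lem:modulus}
In $\Ot(n^{10^{-8}}T)$ time one can deterministically find an integer $P$ with $R^2\le P=O(R^2)$ for which there are
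$\Ot(T/g^{50})$ $w$-collisions and $\Ot(T)$ $D$-collisions.
\end{lemma}

\begin{proof}
For $r\in\{w,D\}$, consider all tuples consisting of an $r$-cell with corner $c$, an index $j$ with $B[j]<\infty$, an
output $k$ with $|c_1+j-k|\le2r$, and an integer $e$ with $|e|\le2r$. By~(C1) there are $O(mn^2r)$ tuples. The
\emph{value} of a tuple is $c_2+B[j]-Z[k]+e$. Let $H_r(Q)$ be the number of tuples whose value is divisible by $Q$,
and let $F_r(Q)$ count those among them whose value is nonzero. The number of $r$-collisions is at most $F_r(P)$. Put
\[
  \Phi(Q)=F_w(Q)/w+F_D(Q)/D,\qquad\text{so that}\quad\Phi(1)=O(mn^2).
\]

For $Q=O(R^2)$ we can compute $H_r(Q)$ in $\Ot(T)$ time. Indeed, multiply the three polynomials
\[
  \sum_{r\text{-cells}}x^{c_1}y^{c_2},\qquad \sum_{j}x^jy^{B[j]},\qquad \sum_{|e'|,|e|\le2r}x^{e'}y^{e},
\]
reducing the exponents of $y$ modulo $Q$ throughout, and add up the coefficients of $x^ky^{Z[k]\bmod Q}$ over all
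outputs $k$. The difference $H_r(Q)-F_r(Q)$ does not depend on $Q$. We can therefore decide which of two moduli has
the smaller value of $\Phi$.

Let $\kappa=10^8$ and $p_0=\ceil{R^{2/\kappa}}$. Starting from $Q=1$, repeat the following step $\kappa$ times:
multiply $Q$ by a prime $p\in[p_0,2p_0]$ that minimizes $\Phi(Qp)$. There are $\Omega(p_0/\log n)$ primes to choose
from. If a nonzero value $v$ is divisible by $Q$, then $v/Q$ is divisible by only $O(1)$ of them, because
$|v|\le n^{O(1)}$ and $p_0=n^{\Omega(1)}$. By averaging, each step multiplies $\Phi$ by at most $O(\log n/p_0)$.

The final modulus $P$ lies in $[R^2,4^\kappa R^2]$ and has $\Phi(P)=\Ot(mn^2/R^2)$. Hence
$F_r(P)=\Ot(mn^2r/R^2)$, which is $\Ot(T/g^{50})$ for $r=w$ and $\Ot(T)$ for $r=D$. We evaluated
$O(p_0)=O(n^{10^{-8}})$ moduli.
\end{proof}

\subsubsection{Windows and Flags}

A \emph{copy} of a finite entry $B[j]$ is a labeled point $(b,t)$, where $t\in\Z$, $b=(j,B[j]-tP)$, and
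$-P\le b_2<P$. Each finite entry has two copies.

A \emph{window} is a $W$-cell. If a window $G$ has corner $o$, its \emph{bitmap} is the set
$\Pi_G\subseteq[g^{100}]^2$ of all $u$ such that $o+wu$ is the corner of a $w$-cell in $G$. For an output $k$, define
\[
  t_0=\Bigl\lfloor\frac{Z[k]-o_2}{P}\Bigr\rfloor,\qquad q=\bigl(k-o_1,\ Z[k]-o_2-t_0P\bigr).
\]
Both depend on $(G,k)$, and $q\in(-n,2n)\times[0,P)$. For every $c\in\Z^2$ and every copy $(b,t)$ of $B[j]$,
\begin{equation}
\label{eq:offset}
  (c-o)+b-q=\bigl(c_1+j-k,\ \ c_2+B[j]-Z[k]-(t-t_0)P\bigr).
\end{equation}

We say that a copy $(b,t)$ \emph{matches} $v\in\Z^2$ if $v-\floor{b/w}\in\{0,1\}^2$. Let
\[
  \sigma(G,k)=\sum_{u\in\Pi_G}\ \ \sum_{(b,t)\text{ matches }\floor{q/w}-u}(t-t_0)^2 ,
\]
and call $(G,k)$ \emph{flagged} if $\sigma(G,k)>0$. The weight $(t-t_0)^2$ removes the pairs of small slack, which may
be very numerous, and it causes no cancellation. A similar weight is used in~\cite{CIMY26,Car26}.

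\begin{lemma}
\label{lem:flags}
There are $\Ot(T/g^{50})$ flagged pairs $(G,k)$, and they can be listed in $\Ot(T)$ time.
\end{lemma}

\begin{proof}
If $(G,k)$ is flagged, some $u\in\Pi_G$ and some copy $(b,t)$ with $t\ne t_0$ satisfy
$\floor{q/w}-u-\floor{b/w}\in\{0,1\}^2$. Both coordinates of $wu+b-q$ then have absolute value less than $2w$.
By~\eqref{eq:offset} with $c=o+wu$, there is a $w$-collision with output $k$ whose cell lies in $G$. A collision
determines $G$ and $k$, so the first claim follows from Lemma~\ref{lem:modulus}.

Let $X$ be the matrix with one row for each window and one column for each $u\in[g^{100}]^2$, where $X[G,u]$ is $1$ if
$u\in\Pi_G$ and $0$ otherwise. Using~(C1), pad it with zero rows to have $N_1=\Theta(mn/W)$ rows. For
$e\in\{0,1,2\}$, let
\[
  Y_e[u,v]=\sum_{(b,t)\text{ matches }v-u}t^e ,
\]
where $v$ ranges over the vectors $\floor{q/w}$ with $q\in(-n,2n)\times[0,P)$. These matrices have
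$N_2=\Theta(nP/w^2)=\Theta(ng^{102})$ columns. Their entries depend only on $v-u$, and each copy matches four vectors.
All four matrices can therefore be written down in $\Ot(ng^{302})=O(T)$ time. Expanding the square gives
\[
  \sigma(G,k)=\bigl(XY_2-2t_0\,XY_1+t_0^2\,XY_0\bigr)\bigl[G,\floor{q/w}\bigr].
\]

We have $N_1,N_2\ge n^{0.66}\ge g^{2\cdot10^6}$, so Lemma~\ref{lem:thin} applies to the three products.
By~\eqref{eq:T}, $nN_1=\Theta(mn^2/(g^{49}R))=\Theta(T/g^{48})$. Thus we need $O(T/g^{48})$ entries of each product,
and $N_1N_2=O(g^{54}T)$. Both terms in the bound of Lemma~\ref{lem:thin} are $\Ot(T)$.
\end{proof}

\subsubsection{The Algorithm}

\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item List the cells at the three scales, and choose $P$ by Lemma~\ref{lem:modulus}. Store every copy $(b,t)$ in a
range tree as the point $(b_1,b_2,t)$.
\item List the flagged pairs by Lemma~\ref{lem:flags}.
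\item For every flagged $(G,k)$ and every $D$-cell in $G$, with corner $c$, report all copies $(b,t)$ such that
\[
  b\in q-(c-o)-[D]^2\qquad\text{and}\qquad t\ne t_0 .
\]
This takes two box queries. For every reported copy, append $(k-b_1,b_1)$ to a list.
\item Apply Lemma~\ref{lem:filter} to this list.
\end{enumerate}

\subsubsection{Correctness and Running Time}

\begin{lemma}
\label{lem:complete}
The list built in Step~3 includes every false pair.
\end{lemma}

\begin{proof}
Let $(i,j)$ have slack $\tau P$ with $\tau\ne0$. Put $k=i+j$ and $a=(i,A[i])$. Let $G$ be the window of $a$, and let
$o$, $t_0$, and $q$ be as above. For $t=t_0+\tau$ and $b=(j,B[j]-tP)$, the calculation in~\eqref{eq:offset} gives
\[
  b=q-(a-o).
\]
Since $a-o\in[W]^2$ and $W\le P$, we have $-P<b_2<P$. So $(b,t)$ is a copy.

The vector $u=\floor{(a-o)/w}$ belongs to $\Pi_G$. From $q=(a-o)+b$ we get
$\floor{q/w}-u-\floor{b/w}\in\{0,1\}^2$. Hence $\sigma(G,k)\ge\tau^2>0$, and $(G,k)$ is flagged. Finally, let $c$ be
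the corner of the $D$-cell of $a$. Then $b=q-(c-o)-(a-c)$ with $a-c\in[D]^2$, so Step~3 reports $(b,t)$ and appends
$(i,j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Lemmas~\ref{lem:filter} and~\ref{lem:complete}, the algorithm solves the counting problem. Steps~1 and~2 take
$\Ot(n^{10^{-8}}T)$ time. In Step~3, each of the $\Ot(T/g^{50})$ flagged pairs has at most $2W/D=2g^{50}$ $D$-cells
by~(C2), so there are $\Ot(T)$ queries. By~\eqref{eq:offset}, every report yields a $D$-collision, and a collision
arises from at most two reports, one for each copy. So there are $\Ot(T)$ reports. Step~4 takes
$\Ot(nP+T)=\Ot(T)$ time.

By Lemmas~\ref{lem:partition} and~\ref{lem:scaling} and by~\eqref{eq:T}, the convolution is computed in time
\[
  \Ot\bigl(n^{5/3-2\cdot10^{-7}+10^{-8}}\mono(A)^{2/3}\bigr)=O\bigl(n^{5/3-10^{-7}}\mono(A)^{2/3}\bigr).\qedhere
\]
\end{proof}

The next proposition explains why a tool such as Lemma~\ref{lem:thin} enters. It concerns the counting problem, and
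we do not claim it for $(\min,+)$-convolution itself.

\begin{proposition}
\label{prop:barrier}
Suppose that the counting problem with $\mono(A)=1$ and bounded $A,B,Z$ can be solved in $O(n^{5/3-\eps})$ time, where
$0<\eps\le2/3$. Let $a$ and $b_s,z_s$, for $s\in[r]$, be sequences of length $r^2$ with entries in $[r^2]$. Then in
expected time $\Ot(r^{5-3\eps})$ one can decide, for all $s$ and $k$, whether $a[i]+b_s[k-i]=z_s[k]$ for some $i$.
\end{proposition}

Each $s$ gives an instance of Convolution-3SUM on which both brute force and the FFT take about $r^4$ time.

\begin{proof}
Write each entry as $v=rv'+v''$ with $v',v''\in[r]$. Choose $\delta_s\in\{1,\dots,r\}$ uniformly and independently,
and let $o_s=(\delta_s,\delta_s+6rs)$. For $c\in\{0,1\}$, form the points
\[
  (3ri+a[i]',\,3ri+a[i]''),\qquad o_s+(3rj+b_s[j]',\,3rj+b_s[j]''),\qquad
  o_s+(3rk+z_s[k]'-c,\,3rk+z_s[k]''+cr).
\]
Suppose that points of the first two kinds add up to a point of the third kind. Comparing the differences of the two
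coordinates shows that the same $s$ is used. The first coordinate then forces $i+j=k$, and the remaining equations say
that $a[i]+b_s[j]=z_s[k]$ with carry $c$. Conversely, every solution gives such a sum.

The points of the first kind form a bounded increasing sequence of length $O(r^3)$, with $+\infty$ at unused indices.
For fixed $s$ and $c$, the first coordinates of the points of either other kind are more than $r$ apart. So a given
index receives one of them with probability at most $1/r$. By a Chernoff bound, after $O(1)$ expected trials every
index receives $O(\log r)$ points. Distribute them among $O(\log r)$ sequences $B$ and $O(\log r)$ targets $Z$,
ignoring unused target positions, and solve all $O(\log^2r)$ combinations.
\end{proof}

\subsection{Two Barely Monotone Sequences}

\begin{theorem}
\label{thm:two}
If $A$ and $B$ are bounded, then $A\star B$ can be computed deterministically in time
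$\Ot\bigl(n^{1.5}\sqrt{\mono(A)\mono(B)}\bigr)$.
\end{theorem}

\subsubsection{Setup}

Let the finite entries lie in $[0,U]$ with $U=O(n)$, and fix targets in $[0,2U+2]$. Let $m_A$ and $m_B$ be the numbers
of parts given by Lemma~\ref{lem:partition}, and put $M=m_Am_B=O(n)$ and $P=\ceil{\sqrt{Mn}}=O(n)$. For a rational
$\rho\in[P,2P]$ with $\Ot(1)$ bits, we use the filter
\[
  Q=8P,\qquad h(v)=\floor{Qv/\rho},\qquad E=\{-1,0\}.
\]
Let $t^*=\ceil{(2U+3)/P}=O(n/P)$.

\begin{lemma}
\label{lem:real}
Every pair of slack $0$ passes this filter. If a pair of slack $d$ is false, then $|d-t\rho|<1/2$ for some integer $t$
with $1\le|t|\le t^*$.
\end{lemma}

\begin{proof}
Let $\theta=Q/\rho\ge4$. For a pair of slack $d$, the integer $h(A[i])+h(B[j])-h(Z[i+j])$ lies strictly between
$\theta d-2$ and $\theta d+1$. For $d=0$ it is therefore $-1$ or $0$. If it equals $tQ-1$ or $tQ$, then
$|\theta d-tQ|<2$, so $|d-t\rho|<1/2$. If $d\ne0$, this forces $t\ne0$. Finally, $|d|\le2U+2$ gives $|t|\le t^*$.
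\end{proof}

\subsubsection{A Point in Few Intervals}

An \emph{interval forest} is a forest of depth $O(\log n)$ in which each node $v$ has at most two children, a closed
real interval $E_v$, and a \emph{mass} $\mu_v$. We require the following.
\begin{enumerate}[label=(F\arabic*)]
\item The length of $E_v$ is at most $\mu_v$.
\item The intervals of the children of $v$ lie in $E_v$, and their masses add up to at most $\mu_v$.
\item For some $b=O(\log n)$, all masses are positive multiples of $2^{-b}$ and are at most $2^b$. The endpoints of
the intervals are rationals with $O(\log n)$ bits.
\end{enumerate}
The forest is given implicitly by its list of roots. The children, interval, and mass of a node can be computed in
$\Ot(1)$ time.

\begin{lemma}
\label{lem:forest}
Consider an interval forest with $N\le n^{O(1)}$ roots of total mass $\mu$, and an integer $1\le P\le n^{O(1)}$. In
$\Ot(1+N+\mu/P)$ time one can deterministically find a rational $\rho\in[P,2P]$ with $\Ot(1)$ bits, together with a
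list of leaves that includes every leaf $v$ with $\rho\in E_v$.
\end{lemma}

\begin{proof}
Choose an integer $H\ge2$ with $H=O(\log n)$ and $2^{-H}P<2^{-b}$. We maintain a closed interval $I$, a set
$\mathcal F$ of nodes, and a list $\mathcal L$ of leaves. Initially $I=[P,2P]$, $\mathcal F$ is the set of roots, and
$\mathcal L$ is empty. To \emph{open} a node means to remove it from $\mathcal F$ and either add its children to
$\mathcal F$ or, if it is a leaf, append it to $\mathcal L$. Round $u=0,\dots,H$ has two steps.
\begin{enumerate}[label=(\roman*)]
\item Open nodes of $\mathcal F$ of mass at least $|I|/H$ until none is left.
\item If $u<H$, delete from $I$ its open middle piece of length $|I|/H$, leaving two closed intervals of equal length.
For each of them, add up the masses of the nodes of $\mathcal F$ whose intervals meet it. Let $I$ be one with the
smaller total, and discard from $\mathcal F$ every node whose interval misses it.
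\end{enumerate}

By~(F2), at all times every leaf whose interval meets $I$ is in $\mathcal L$ or in the subtree of a node of
$\mathcal F$. In round $H$ we have $|I|<2^{-b}$, so step~(i) empties $\mathcal F$. We return the left endpoint of $I$
and the list $\mathcal L$, and this output is correct. The endpoints of $I$ always have $O(H\log H+\log n)$ bits.

It remains to bound the number of opened nodes. Opening a node does not increase the mass of $\mathcal F$. After
step~(i), by~(F1), no interval of a node of $\mathcal F$ meets both pieces of $I$, so step~(ii) at least halves this
mass. At the start of round $u$, the mass of $\mathcal F$ is therefore at most $2^{-u}\mu$, while
\[
  |I|=2^{-u}(1-1/H)^uP\ge2^{-u}P/4 .
\]
By~(F2), the nodes of any fixed depth that are opened in round $u$ have total mass at most $2^{-u}\mu$. Each has mass
at least $2^{-u}P/(4H)$, so there are at most $4H\mu/P$ of them. Summing over depths and rounds, we open $\Ot(\mu/P)$
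nodes. Only $N+\Ot(\mu/P)$ nodes ever enter $\mathcal F$, and each round spends $\Ot(1)$ time on each of them.
\end{proof}

\subsubsection{The Algorithm and Its Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Following HMS, extend each part $s$ of $A$ to a monotone sequence $\bar A_s$ on all of $[n]$ with entries in $[0,U]$.
For instance, repeat the most recent value of the part, and use its first value before its first index. Extend each
part $s'$ of $B$ to $\bar B_{s'}$ in the same way. This takes $O(n^{1.5})$ time.

We define one tree for each output $k$, each pair of parts $(s,s')$, and each integer $t$ with $1\le|t|\le t^*$. Its
nodes are the index intervals $J$ obtained by halving $\{i\in[n]:k-i\in[n]\}$ repeatedly, down to single indices. For
a node $J$, let
\begin{align*}
  \ell_J&=\min_{i\in J}\bar A_s[i]+\min_{i\in J}\bar B_{s'}[k-i]-Z[k],\\
  r_J&=\max_{i\in J}\bar A_s[i]+\max_{i\in J}\bar B_{s'}[k-i]-Z[k].
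\end{align*}
By monotonicity, the extrema are attained at endpoints of $J$. The interval and the mass of the node are
\[
  E_J=\bigl\{x/t:\ \ell_J-\tfrac12\le x\le r_J+\tfrac12\bigr\},\qquad
  \mu_J=\frac{r_J-\ell_J+|J|}{2^{\floor{\log_2|t|}}},
\]
where $|J|$ is the number of indices in $J$. Properties~(F1) and~(F3) are immediate, and so is the nesting in~(F2).
The variations of a monotone sequence on the two halves of $J$ add up to at most its variation on $J$, which gives the
rest of~(F2).

There are $O(nMt^*)=O(Mn^2/P)$ roots. A root with multiplier $t$ has mass at most $2(2U+n)/|t|$, so the total mass of
the roots is $O(Mn^2\log n)$. In $\Ot(Mn^2/P)$ time, Lemma~\ref{lem:forest} returns a modulus $\rho$ and a list of
leaves.

Let $(i,j)$ be a false pair for this $\rho$. Let $d$ be its slack, let $s$ and $s'$ be the parts of $i$ and $j$, and
let $t$ be given by Lemma~\ref{lem:real}. In the tree of $(i+j,s,s',t)$, the leaf $J=\{i\}$ has $\ell_J=r_J=d$. So
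$\rho\in E_J$, and this leaf is on the list. Replacing each listed leaf by its pair $(i,k-i)$, we obtain a list that
includes every false pair. Lemma~\ref{lem:filter} now solves the counting problem in total time
\[
  \Ot(nP+Mn^2/P)=\Ot\bigl(n^{1.5}\sqrt M\bigr).
\]
The theorem follows from Lemmas~\ref{lem:partition} and~\ref{lem:scaling}.
\end{proof}

\section{Selected Entries of Very Thin Products}
\label{sec:thin}

We prove Lemma~\ref{lem:thin}. The construction and the idea of pruning it are due to Alman and Vassilevska
Williams~\cite{AV26}. We give the whole argument because we need it at other parameters. Write $g=2^\nu$, and set
\[
  \mu=100\nu,\qquad L=\mu+9\cdot2^{10}\mu=9217\mu .
\]
The inner dimension is $4^\mu$, and $4^L=g^{1843400}\le N_1,N_2$. In particular $L=O(\log n)$, and all numbers below
have $O(\log n)$ bits.

\subsection{Sch\"onhage's Identity}

Take \emph{outer} variables $x_i,y_i$ for $i\in[3]$ and \emph{inner} variables $u_{ij},v_{ij}$ for $i,j\in\{1,2\}$.
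Extend $u$ and $v$ to $3\times3$ arrays by setting $u_{i0}=v_{0j}=0$ for $i,j\in[3]$, and
$u_{0j}=-u_{1j}-u_{2j}$ and $v_{i0}=-v_{i1}-v_{i2}$ for $i,j\in\{1,2\}$. The columns of $u$ and the rows of $v$ sum to
zero, so we obtain the identity~\cite{Sch81}
\begin{equation}
\label{eq:sch}
  \sum_{i,j\in[3]}(x_i+u_{ij})(y_j+v_{ij})+\Bigl(-\sum_{i\in[3]}x_i\Bigr)\Bigl(\sum_{j\in[3]}y_j\Bigr)
  =\sum_{i,j\in\{1,2\}}u_{ij}v_{ij}.
\end{equation}

Index the ten products on the left by $\Lambda=[3]^2\cup\{*\}$, where $*$ is the last product. Index the seven
variables on either side by $\Sigma=[3]\cup\{1,2\}^2$, which has three outer and four inner symbols. Let
$\phi_\lambda(\sigma)$ and $\psi_\lambda(\sigma)$ be the coefficients of variable $\sigma$ in the first and second
factor of product $\lambda$. From~\eqref{eq:sch} we read off two facts.
\begin{enumerate}[label=(S\arabic*)]
\item The sum $\sum_{\lambda\in\Lambda}\phi_\lambda(\sigma)\psi_\lambda(\tau)$ is $1$ if $\sigma=\tau$ is inner, and
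$0$ otherwise.
\item If $\sigma$ and $\tau$ are outer, then $\phi_{(i,j)}(\sigma)\psi_{(i,j)}(\tau)$ is $1$ if $(\sigma,\tau)=(i,j)$,
and $0$ otherwise.
\end{enumerate}

\subsection{Encoding the Matrices}

Let $K=\bigl\lfloor\binom L\mu^{1/2}\bigr\rfloor$ and $N_0=K\,3^{L-\mu}$. Then
\begin{equation}
\label{eq:tile}
  \tfrac14\tbinom L\mu9^{L-\mu}\le N_0^2\le\tbinom L\mu9^{L-\mu}\le10^L ,
\end{equation}
so $N_0\le4^L\le N_1,N_2$. Pad $N_1$ and $N_2$ to multiples of $N_0$, which at most doubles them. Divide the rows of
$X$ and the columns of $Y$ into \emph{bands} of size $N_0$. A row band and a column band form a \emph{tile} of $XY$.
Within a band, index the rows or columns by $[K]\times[3]^{L-\mu}$. Index the inner dimension by strings $u$ of $\mu$
inner symbols.

Fix distinct sets $S_{\kappa\kappa'}\subseteq\{1,\dots,L\}$ of size $\mu$, for $\kappa,\kappa'\in[K]$. Let
$\langle S,u,i\rangle\in\Sigma^L$ be the string that spells $u$ on the positions in $S$ and spells $i\in[3]^{L-\mu}$ on
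the others. A row band defines an array $a\colon\Sigma^L\to\Z$, and a column band defines an array
$b\colon\Sigma^L\to\Z$, by
\[
  a\bigl(\langle S_{\kappa\kappa'},u,i\rangle\bigr)=X[(\kappa,i),u],\qquad
  b\bigl(\langle S_{\kappa\kappa'},u,j\rangle\bigr)=Y[u,(\kappa',j)]
\]
for all $\kappa,\kappa',u,i,j$. All other entries are zero. For $\lambda\in\Lambda^L$, put
\[
  \hat a(\lambda)=\sum_{\sigma\in\Sigma^L}a(\sigma)\prod_{t=1}^L\phi_{\lambda_t}(\sigma_t),\qquad
  \hat b(\lambda)=\sum_{\tau\in\Sigma^L}b(\tau)\prod_{t=1}^L\psi_{\lambda_t}(\tau_t).
\]

To the position $((\kappa,i),(\kappa',j))$ of a tile we assign a string $\omega\in\Lambda^L$. It has stars on
$S_{\kappa\kappa'}$ and spells $(i_1,j_1),\dots,(i_{L-\mu},j_{L-\mu})$ elsewhere. The \emph{cube} of $\omega$ consists
of all strings in $\Lambda^L$ that agree with $\omega$ outside its stars.

\begin{lemma}
\label{lem:cube}
The entry of $XY$ at this position is the sum of $\hat a(\lambda)\hat b(\lambda)$ over the cube of $\omega$.
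\end{lemma}

\begin{proof}
Let $S=S_{\kappa\kappa'}$. In this sum, the coefficient of $a(\sigma)b(\tau)$ is
\[
  \prod_{t\in S}\Bigl(\sum_{c\in\Lambda}\phi_c(\sigma_t)\psi_c(\tau_t)\Bigr)
  \prod_{t\notin S}\phi_{\omega_t}(\sigma_t)\psi_{\omega_t}(\tau_t).
\]
By~(S1), the first product is $1$ if $\sigma$ and $\tau$ spell the same inner string $u$ on $S$, and $0$ otherwise.
The arrays $a$ and $b$ vanish except on strings with exactly $\mu$ inner symbols. So in a nonzero term, $\sigma$ and
$\tau$ are outer at all positions outside $S$. By~(S2), they spell $i$ and $j$ there. The sum is therefore
$\sum_uX[(\kappa,i),u]\,Y[u,(\kappa',j)]$.
\end{proof}

\subsection{Computing the Selected Entries}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
\emph{Encoding.}
We compute the table $\hat a$ or $\hat b$ once for every band. Transforming one coordinate at a time (Yates's
algorithm) takes $\Ot(10^L)$ time per band. The total is $\Ot((N_1+N_2)10^L/N_0)$. Since $N_1,N_2\ge4^L$ and
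$N_0\ge3^{L-\mu}$,
\[
  \frac{(N_1+N_2)10^L}{N_0}\le2N_1N_2\cdot3^\mu(5/6)^L\le2N_1N_2\cdot2^{2\mu-L/4}\le\frac{2N_1N_2}{g^{54}} .
\]

\emph{Decoding.}
Fix a tile. Let $\Omega'$ be the set of strings assigned to its selected positions, and let $\mathcal D$ be the union
of their cubes. Thus $\mathcal D$ is the closure of $\Omega'$ under replacing a star by another symbol, and a graph
search lists it in $\Ot(|\mathcal D|)$ time. For $\lambda\in\mathcal D$, let
$f_0(\lambda)=\hat a(\lambda)\hat b(\lambda)$, and for $t=1,\dots,L$ let
\[
  f_t(\lambda)=
  \begin{cases}
    \sum_{c\in\Lambda}f_{t-1}(\lambda\text{ with position $t$ set to $c$})&\text{if }\lambda_t=*,\\
    f_{t-1}(\lambda)&\text{otherwise.}
  \end{cases}
\]
Only strings of $\mathcal D$ occur on the right. By induction, $f_t(\lambda)$ is the sum of $f_0$ over all ways of
setting the stars among the first $t$ positions of $\lambda$ to symbols of $\Lambda$. By Lemma~\ref{lem:cube}, the
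values $f_L(\omega)$ for $\omega\in\Omega'$ are the selected entries. The tile therefore costs $\Ot(|\mathcal D|)$
time.

\emph{The size of $\mathcal D$.}
Say that a string has \emph{depth} $e$ if it has $\mu-e$ stars. A single cube contains $\binom\mu e9^e$ strings of
depth $e$. Since $(137/128)^{10}<2$, the number of its strings of depth at most $5.4\nu$ is
\[
  \sum_{e\le5.4\nu}\binom\mu e9^e\le128^{5.4\nu}\Bigl(1+\frac9{128}\Bigr)^{\mu}\le2^{37.8\nu+10\nu}\le g^{48}.
\]
For larger depths we count all of $\Lambda^L$. By~\eqref{eq:tile} and the choice of $L$, the number of strings of
depth $e\ge0$ is
\[
  \binom L{\mu-e}9^{L-\mu+e}\le\binom L\mu9^{L-\mu}\Bigl(\frac{9\mu}{L-\mu}\Bigr)^{e}\le4N_0^2\,2^{-10e}.
\]
The sum of these bounds over $e>5.4\nu$ is at most $8N_0^2/g^{54}$. Hence
\[
  |\mathcal D|\le g^{48}|\Omega'|+8N_0^2/g^{54}.
\]
Summing over the at most $4N_1N_2/N_0^2$ tiles that contain a selected position proves the lemma.
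\end{proof}

\section{Origin of the Ideas and Use of AI Tools}
\label{sec:history}

The problem, Lemma~\ref{lem:partition}, and the monotone extension of parts come from HMS~\cite{HMS26}. Counting
modulo a number and subtracting false pairs is the method of CDXZ~\cite{CDXZ22}, and covering a monotone set by grid
cells goes back to~\cite{CL15}. Lemma~\ref{lem:modulus} adapts the choice of modulus in~\cite{JPSX26}, and
Lemma~\ref{lem:thin} is the algorithm of~\cite{AV26} in a different parameter range. The filter of
Lemma~\ref{lem:real} is a form of multiplicative hashing, and Lemma~\ref{lem:forest} is in the spirit of the method of
conditional expectations. What we believe to be new is the reduction from listing false pairs to thin products through
windows and flags, the search for a rational modulus in an interval forest, and Proposition~\ref{prop:barrier}.

The results were obtained, and the paper was written, by an AI model. The proofs have not been checked by a proof
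assistant.

\end{document}
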